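\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\tP}{\widetilde{\mathbb P}}
\newcommand{\tE}{\widetilde{\mathbb E}}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\title[Synchronization by noise in the critical dimension]{Synchronization by noise for nonlinear stochastic heat equations up to the critical dimension}
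\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Change of Measure, Coarse-Graining, Lyapunov Exponent, Nonlinear Stochastic Heat Equation, Synchronization by Noise}

\begin{document}

\begin{abstract}
We compare two solutions of a stochastic heat equation on $\Z^d$ with a periodic noise coefficient, driven by the same noise. If $d\le2$ and the coefficient has no double zero, a local difference between the initial data is erased exponentially fast, at every noise strength $\eps$. If the coefficient has no zero at all, the rate is of order $\eps^4$ for $d=1$ and $\exp(-\Theta(\eps^{-2}))$ for $d=2$, and any two solutions with bounded initial data merge modulo the period. For $d\ge3$, weak noise does not synchronize. The difference of two solutions is a directed polymer whose disorder strength depends on the solutions and can vanish. We bound its half moment by a change of measure built on a monotone test, followed by coarse-graining.
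\end{abstract}

\maketitle

\section{Introduction and Main Results}

Two copies of an oscillator that receive the same weak noise typically fall into step \cite{LJ87,TT04}. This is called synchronization by noise. We ask whether it survives when infinitely many oscillators are coupled diffusively. The model is the nonlinear stochastic heat equation
\begin{equation}\label{SHE}
 \mathrm du_t(x)=\bigl(\omega+\Delta u_t(x)\bigr)\dd t+\eps\,\sigma(u_t(x))\dd B_t(x),\qquad x\in\Z^d,
\end{equation}
in the It\^o sense. Here $\Delta$ generates the simple random walk of rate one, the $B(x)$ are independent Brownian motions, $\omega\in\R$ and $\eps\in(0,1]$. Throughout, $\sigma$ is $C^1$, $1$-periodic and non-constant, and initial data are deterministic and bounded. Since $\sigma$ can be rescaled, the bound $\eps\le1$ is only a normalization.

For order-preserving systems such as \eqref{SHE}, there are general criteria for synchronization \cite{FGS17,BS20}. They apply to equations on bounded domains and rely on mixing or recurrence properties of the solution. In infinite volume a perturbation can escape by spreading out, so that the noise acting on it averages away. Moreover, if $u\le v$ solve \eqref{SHE}, then $\|v_t-u_t\|_1$ is a martingale, so there is no contraction in the mean.

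It is an old observation that perturbations of extended systems behave like directed polymers \cite{PK94}. Here $D=v-u$ solves
\begin{equation}\label{diff}
 \mathrm dD_t(x)=\Delta D_t(x)\dd t+\eps\,a_t(x)D_t(x)\dd B_t(x),\qquad
 a=\frac{\sigma(v)-\sigma(u)}{v-u},
\end{equation}
with $a=\sigma'(u)$ where $u=v$. Normalized polymer partition functions decay exponentially at every temperature in dimension one \cite{CV06} and in the critical dimension two \cite{Lac10,BL17}. These results do not apply to \eqref{diff}, because the strength $a$ depends on the whole past of the noise and vanishes at the critical points of $\sigma$. In dimension two, the solution can remain near such a point for a time exponential in $\eps^{-2}$.

We follow the fractional moment method of \cite{DGLT09,Lac10}, in the form given in \cite{BCT25,BTZ26}. One makes the half moment small on a single block, uniformly in the starting distribution, by distinguishing the environment from its size-biased version. One then iterates by coarse-graining. Two further ingredients are needed.
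\begin{enumerate}
\item Under the size-biased law, the tagged path spends a positive fraction of every long time window at points where $|a|$ is bounded below, whatever the earlier history.
\item The good times depend on the noise, which obstructs the usual variance computations. We do these computations for a smaller signal that is independent of the noise, and transfer the conclusion through a \emph{monotone} test.
\end{enumerate}

\subsection{Main results: exponential synchronization}

Below, $u$ and $v$ solve \eqref{SHE} with the same noise. Constants may depend on $d$ and $\sigma$, but never on $\omega$ or on the initial data.

\begin{theorem}[Local perturbations]\label{thm:main}
Let $d\in\{1,2\}$ and assume that $\sigma$ and $\sigma'$ have no common zero. For every $\eps$ there is $\gamma>0$ such that, whenever $v_0-u_0$ has finite support,
\[
 \limsup_{t\to\infty}\frac1t\log\|v_t-u_t\|_1\le-\gamma\qquad\text{a.s.}
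\]
\end{theorem}

The assumption allows, for instance, $\sigma(r)=\sin(2\pi r)$. It has a simple reason: if $\omega=0$ and $\sigma(r)=\sigma'(r)=0$, then $u\equiv r$ is a solution whose linearization is the heat equation.

The next result gives the order of the rate and shows that two is the critical dimension.

\begin{theorem}[Rates and critical dimension]\label{thm:rate}
Let $v_0-u_0$ be non-negative, non-zero and finitely supported. Write $\underline\gamma\le\overline\gamma$ for the lower and upper limits of $-t^{-1}\log\|v_t-u_t\|_1$.
\begin{enumerate}
\item[(i)] If $\sigma$ has no zero, there are $c,C>0$ such that, for every $\eps\in(0,1]$, almost surely
\[
 c\eps^4\le\underline\gamma\le\overline\gamma\le C\eps^4\quad(d=1),\qquad
 e^{-C/\eps^2}\le\underline\gamma\le\overline\gamma\le Ce^{-c/\eps^2}\quad(d=2).
\]
\item[(ii)] If $d\ge3$ and $\eps$ is small enough, then $\|v_t-u_t\|_1$ converges almost surely to a positive limit.
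\end{enumerate}
\end{theorem}

Since $u+1$ is a solution whenever $u$ is, general solutions can only merge modulo the period.

\begin{theorem}[Global synchronization]\label{thm:global}
Let $d\in\{1,2\}$, and let $\sigma$ have no zero and minimal period $1$. For every $\eps$ and all bounded $u_0,v_0$,
\[
 \lim_{t\to\infty}\ \sup_{x\in\Z^d}\EE\bigl[\dist(v_t(x)-u_t(x),\Z)\bigr]=0 .
\]
\end{theorem}

This also fails for $d\ge3$ and small $\eps$. Indeed, if $v_0-u_0\equiv\frac12$, It\^o's isometry gives $\EE[(v_t(x)-u_t(x)-\frac12)^2]\le C\eps^2$ at all times.

\subsection{Earlier work and an open question}

The closest results concern coefficients with $\sigma(0)=0$ and $|\sigma(r)|\ge c|r|$, and the distance to the solution $u\equiv0$. Shiga \cite{Shi92} obtained exponential decay at strong noise. Chen, Cranston, Khoshnevisan and Kim \cite{CCKK17} showed that the total mass vanishes at every noise strength for $d\le2$, with a phase transition for $d\ge3$. In that setting $|a|$ is bounded below everywhere, so one can compare with the linear equation \cite{CFG96}. For a periodic coefficient no such comparison is available. We know of no earlier proof of exponential synchronization at weak noise in this case, even for $d=1$. Theorem~\ref{thm:global} is an analogue of clustering for interacting diffusions \cite{CG94}, and it needs no translation invariance of the data.

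We do not identify the limit of $\eps^2\log\underline\gamma$ in dimension two. For polymers the corresponding constant is known \cite{BL17}. For \eqref{SHE} with $\omega=0$, we expect it to involve the renormalization of the nonlinearity studied in \cite{DG22}.

\subsection{Overview of the article}

Section~\ref{sec:steps} states the half moment estimate and deduces Theorem~\ref{thm:main} from it. Section~\ref{sec:key} proves the estimate on one block, and Section~\ref{sec:coarse} iterates it. Section~\ref{sec:second} contains the second moment arguments that complete the proofs of Theorems~\ref{thm:rate} and~\ref{thm:global}.

\section{Main steps of the proof: change of measure and coarse-graining}\label{sec:steps}

\subsection{Key estimates}

Let $(\cF_t)$ be the filtration of the noise. Let $S$ be the random walk generated by $\Delta$, with law $\bP$ and kernel $p_t$. We use $\sum_xp_t(x)^2=p_{2t}(0)$ and $p_t(x)\le p_t(0)\asymp(1+t)^{-d/2}$, and we set
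\[
 G(t)\coloneqq\int_0^tp_{2r}(0)\dd r,\qquad A\coloneqq\max|\sigma'|.
\]
All equations are understood in the mild sense. Picard iteration gives existence and uniqueness among fields whose second moments are bounded in space, locally uniformly in time.

A \emph{coefficient} is a predictable field $a_t(x)$ with $|a|\le A$. For a fixed path $S$, put
\[
 \cE_{s,t}(S)\coloneqq\exp\Bigl(\eps\sum_x\int_s^t\one_{\{S_r=x\}}a_r(x)\dd B_r(x)-\frac{\eps^2}2\int_s^ta_r(S_r)^2\dd r\Bigr).
\]
This is a martingale in $t$. By the stochastic Fubini theorem, the solution of $\mathrm d\psi=\Delta\psi\dd t+\eps a\psi\dd B$ is
\begin{equation}\label{FK}
 \psi_t(x)=\sum_y\psi_s(y)\,\bE\bigl[\cE_{s,t}(S)\one_{\{S_t=x\}}\bigm|S_s=y\bigr].
\end{equation}
The evolution is therefore linear and preserves positivity, and $\EE[\psi_t\mid\cF_s]=p_{t-s}*\psi_s$. For non-negative summable data, $\|\psi_t\|_1$ is a continuous martingale. When $\psi_s=f$ is a probability distribution, we write $Z_{s,t}(f)\coloneqq\|\psi_t\|_1$.

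Until the end of Section~\ref{sec:coarse}, we work under the assumptions of Theorem~\ref{thm:main}. By compactness, we can fix $\kappa\in(0,1\wedge A]$ such that the periodic set
\[
 \cG\coloneqq\bigl\{r\in\R:\ |\sigma'|\ge\kappa\text{ on }[r-\kappa,r+\kappa]\bigr\}
\]
contains an interval of length $2\kappa$, and $|\sigma|\ge\kappa$ outside $\cG$. Given the solution $u$, we call a coefficient \emph{admissible} if
\[
 |a_t(x)|\ge\kappa\quad\text{whenever }u_t(x)\in\cG .
\]
The linearization $a=\sigma'(u)$ is an example.

\begin{theorem}[Half moment]\label{thm:half}
There is $\ell=\ell(\eps)\ge1$ such that, for every admissible coefficient, all $s,t\ge0$ and every $\cF_s$-measurable $\psi_s\ge0$,
\[
 \EE\bigl[\|\psi_{s+t}\|_1^{1/2}\bigm|\cF_s\bigr]\le e^{1-t/\ell}\sum_x\psi_s(x)^{1/2}.
\]
If $\sigma$ has no zero, one can take
\begin{equation}\label{ell}
 \ell\le C\eps^{-4}\quad(d=1),\qquad \ell\le e^{C/\eps^2}\quad(d=2).
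\end{equation}
\end{theorem}

The coefficient in \eqref{diff} need not be admissible where $|D|$ is large. The following lemma, proved in Section~\ref{sec:second}, deals with this.

\begin{lemma}\label{lem:sup}
For any coefficient and any finitely supported $\psi_0\ge0$, we have $\sup_x\psi_t(x)\to0$ almost surely.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main} and of the lower bounds on $\underline\gamma$ in Theorem~\ref{thm:rate}]
Let $\psi$ be the solution with the coefficient $a$ of \eqref{diff} and $\psi_0=|D_0|$. Then $|D|\le\psi$ by \eqref{FK}. Define $\hat a=a$ where $|D|\le\kappa$, and $\hat a=\kappa$ elsewhere. By the mean value theorem, $\hat a$ is admissible.

For an integer $n\ge0$, let $\psi^{(n)}$ be the solution with coefficient $\hat a$, started from $\psi_n$ at time $n$. The sum $\sum_x\psi_n(x)^{1/2}$ has mean at most $\sum_x(p_n*\psi_0)(x)^{1/2}<\infty$. Theorem~\ref{thm:half} and the maximal inequality for supermartingales give
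\[
 \PP\Bigl(\sup_{t\ge n+j\ell}\|\psi^{(n)}_t\|_1\ge e^{-j}\Bigr)\le C(n,\psi_0)\,e^{-j/2}.
\]
By Borel--Cantelli, $\limsup t^{-1}\log\|\psi_t^{(n)}\|_1\le-1/\ell$ almost surely, for every $n$.

On the event that $\psi\le\kappa$ everywhere after time $n$, the two coefficients agree after time $n$. By locality of stochastic integrals, $\psi=\psi^{(n)}$ on this event. By Lemma~\ref{lem:sup}, the union of these events has probability one. We may thus take $\gamma=1/\ell$, and \eqref{ell} gives the stated rates.
\end{proof}

\subsection{Key steps of the proof of Theorem~\ref{thm:half}}

\subsubsection*{Step 1: one block} We first obtain an arbitrarily small constant on a single, suitably long, time interval.

\begin{proposition}[Key proposition]\label{prop:key}
For every $\eta>0$ there is $\ell\ge1$ such that, for every admissible coefficient, every $s\ge0$ and every $\cF_s$-measurable probability distribution $f$ supported in a cube of side $\lceil\sqrt\ell\rceil$,
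\begin{equation}\label{block}
 \EE\bigl[Z_{s,s+\ell}(f)^{1/2}\bigm|\cF_s\bigr]\le\eta .
\end{equation}
If $\sigma$ has no zero, then \eqref{ell} holds with $C=C(\eta)$.
\end{proposition}

\subsubsection*{Step 2: iteration} A small enough constant implies exponential decay.

\begin{proposition}[Coarse-graining]\label{prop:coarse}
There is $\eta=\eta(d)>0$ such that \eqref{block}, for all $s$ and $f$ as above, implies the first inequality of Theorem~\ref{thm:half} with the same $\ell$.
\end{proposition}

Together, the two propositions prove Theorem~\ref{thm:half}.

\section{Proof of the key Proposition~\ref{prop:key}}\label{sec:key}

We condition on $\cF_s$ and shift time so that $s=0$. No estimate below depends on the state of $u$ at this initial time.

\subsection{The size-biased measure}

For a fixed path $S$, define $\mathrm d\PP^S=\cE_{0,\ell}(S)\dd\PP$. By Girsanov's theorem,
\begin{equation}\label{girsanov}
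 \mathrm dB_t(x)=\mathrm d\widetilde B_t(x)+\eps a_t(x)\one_{\{S_t=x\}}\dd t,\qquad t\le\ell,
\end{equation}
where the $\widetilde B(x)$ are independent Brownian motions under $\PP^S$. Let $\tP$ be the joint law obtained by sampling the walk $S$ with initial distribution $f$, and then the noise from $\PP^S$. Its noise marginal is $Z\dd\PP$, where $Z=Z_{0,\ell}(f)$. For any event $\cA$ depending on the noise, Cauchy--Schwarz gives
\begin{equation}\label{hellinger}
 \EE[Z^{1/2}]=\EE[Z^{1/2}\one_{\cA}]+\EE[Z^{1/2}\one_{\cA^c}]\le\PP(\cA)^{1/2}+\tP(\cA^c)^{1/2}.
\end{equation}
It is therefore enough to find, for each $\eta\in(0,1)$, a time $\ell$ and an event $\cA$ with
\begin{equation}\label{goal}
 \PP(\cA)+\tP(\cA^c)\le4\eta .
\end{equation}
Our event will depend only on
\[
 W_t(x)\coloneqq\int_0^t\sgn(a_r(x))\dd B_r(x),\qquad\sgn(0)\coloneqq1.
\]
By L\'evy's characterization, these are independent Brownian motions under $\PP$. Under $\PP^S$ we have
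\begin{equation}\label{W}
 \mathrm dW_t(x)=\mathrm d\widetilde W_t(x)+\eps|a_t(x)|\one_{\{S_t=x\}}\dd t,
\end{equation}
where the $\widetilde W(x)$ are again independent Brownian motions. Since this holds for every path, $\widetilde W$ is independent of $S$ under $\tP$. The drift in \eqref{W} is non-negative, and we now bound its time averages from below.

\subsection{The path spends a positive fraction of its time in $\cG$}

We start with a standard support estimate.

\begin{lemma}\label{lem:support}
Let $K\ge1$ and $\delta>0$. There is $c>0$ with the following property. Let $Y_r=Y_0+\int_0^rb_q\dd q+N_r$ for $r\in[0,1]$, where $|b|\le K$ and $N$ is a continuous martingale started at $0$, with $\mathrm d\langle N\rangle_r=w_r\dd r$ and $w\le K$. For every $z$ measurable at time $0$,
\[
 \PP\bigl(\dist(Y_1-z,\Z)\le\delta\bigm|\cF_0\bigr)+\frac4{\delta^2}\,\EE\Bigl[\int_0^1\one_{\{w_r<1/K\}}\dd r\Bigm|\cF_0\Bigr]\ge c .
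\]
\end{lemma}

\begin{proof}
Shift $z$ by an integer so that $|z-Y_0|\le1$. Take an independent Brownian motion $\beta$ and set $\widehat Y_r=Y_r+\int_0^r\one_{\{w<1/K\}}\dd\beta$. The bracket of $\widehat Y$ has density in $[1/K,K+1]$. By Girsanov's theorem, there is a measure under which $\widehat Y_r-Y_0-r(z-Y_0)$ is a martingale, and its density has second moment at most $e^{K(K+1)^2}$. Under this measure, a time change shows that $|\widehat Y_1-z|\le\delta/2$ with probability at least
\[
 q\coloneqq\PP\Bigl(\sup_{[0,K+1]}|\beta|\le\delta/2\Bigr)>0.
\]
By Cauchy--Schwarz, the original probability of this event is at least $c\coloneqq q^2e^{-K(K+1)^2}$. Finally, by Chebyshev's inequality, the second term in the statement bounds the probability that $|\widehat Y_1-Y_1|>\delta/2$.
\end{proof}

If $\sigma$ has no zero, we define $\tau$ by $\eps^2G(\tau)=1$. Then $\tau\ge1$, with $\tau\asymp\eps^{-4}$ for $d=1$ and $\tau\le e^{C/\eps^2}$ for $d=2$. If $\sigma$ has a zero, we set $\tau=1$.

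\begin{lemma}\label{lem:land}
Assume that $\sigma$ has no zero. For every $\delta>0$ there is $c>0$, independent of $\eps$, such that
\[
 \PP^S\bigl(\dist(u_t(x)-z,\Z)\le\delta\bigm|\cF_{t-\tau}\bigr)\ge c
\]
for every coefficient, every path $S$, all $t\ge\tau$ and $x$, and every $\cF_{t-\tau}$-measurable $z$. In particular, this holds under $\PP$, which corresponds to $a=0$.
\end{lemma}

\begin{proof}
For $r\in[t-\tau,t]$, let $Y_r=(p_{t-r}*u_r)(x)+\omega(t-r)$. Then $Y_t=u_t(x)$, and by \eqref{girsanov},
\begin{equation}\label{Y}
 \mathrm dY_r=\eps\sum_yp_{t-r}(x-y)\sigma(u_r(y))\dd\widetilde B_r(y)+b_r\dd r,\qquad|b_r|\le\eps^2A\|\sigma\|_\infty\,p_{t-r}(0).
\end{equation}
The map $r\mapsto1-\eps^2G(t-r)$ sends $[t-\tau,t]$ onto $[0,1]$ and has derivative $\eps^2p_{2(t-r)}(0)$. In this new time, the bracket of $Y$ has density between $\min\sigma^2$ and $\max\sigma^2$. The drift is bounded uniformly in $\eps$, because $p_r(0)\le Cp_{2r}(0)$. Lemma~\ref{lem:support} applies, and its second term vanishes for $K$ large.
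\end{proof}

For an integer $h\ge1$, let $T=2h\tau$. We call $[(n-1)T,nT]$ the $n$-th \emph{window}.

\begin{lemma}\label{lem:window}
There is $c_0\in(0,1]$, independent of $h$, such that every window $I\subset[0,\ell]$ satisfies
\begin{equation}\label{good}
 \int_I\one_{\{u_t(S_t)\in\cG\}}\dd t\ge\frac{c_0T}4
\end{equation}
with $\tP$-probability at least $1-e^{-c_0h/4}$. If $\sigma$ has no zero, $c_0$ does not depend on $\eps$.
\end{lemma}

\begin{proof}
Let $\mathcal H_s$ be generated by the noise and the walk up to time $s$. We claim that
\begin{equation}\label{occupation}
 \tE[O_s\mid\mathcal H_s]\ge c_0,\qquad\text{where }O_s\coloneqq\frac1{2\tau}\int_s^{s+2\tau}\one_{\{u_t(S_t)\in\cG\}}\dd t .
\end{equation}
If $\sigma$ has no zero, apply Lemma~\ref{lem:land} with $t\in[s+\tau,s+2\tau]$, $x=S_t$, $\delta=\kappa$, and $z$ the midpoint of an interval of length $2\kappa$ in $\cG$.

Otherwise $\tau=1$. The restriction of $\PP^S$ to $\cF_s$ depends only on the path up to time $s$. Given $\mathcal H_s$, the walk therefore stays at $x=S_s$ during $[s,s+2]$ with probability $e^{-2}$. Fix such a path and put $g(t)=\PP^S(u_t(x)\in\cG\mid\cF_s)$. For $t\in[s+1,s+2]$, consider \eqref{Y} on $[t-1,t]$. Since $p_{t-r}(0)\ge e^{-1}$, its bracket has density at least $\eps^2e^{-2}\kappa^2$ whenever $u_r(x)\notin\cG$. Lemma~\ref{lem:support} gives
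\[
 g(t)+\frac4{\kappa^2}\int_{t-1}^tg(r)\dd r\ge c(\eps)>0.
\]
Integrating over $t\in[s+1,s+2]$ proves \eqref{occupation}.

Now split the window into $h$ intervals of length $2\tau$, and let $O$ be the sum of the corresponding variables $O_s\in[0,1]$. Since $e^{-y}\le1-y/2$ on $[0,1]$, \eqref{occupation} gives $\tE[e^{-O}]\le e^{-c_0h/2}$. Hence $\tP(O<c_0h/4)\le e^{-c_0h/4}$.
\end{proof}

We call a window \emph{good} if \eqref{good} holds. By admissibility, the total drift in \eqref{W} during a good window is at least $\eps\kappa c_0T/4$.

\subsection{Dimension one}

One window is enough, so we take $\ell=T$. Choose an interval $Q$ with at most $C_\eta\sqrt T$ sites in which $S$ stays during $[0,T]$ with probability at least $1-\eta$. Set
\[
 Y=\frac1{\sqrt{T|Q|}}\sum_{x\in Q}W_T(x),\qquad
 m=\frac{\eps\kappa c_0}4\sqrt{\frac T{|Q|}}\ge c_\eta\,\eps c_0T^{1/4},\qquad\cA=\{Y>m/2\}.
\]
Under $\PP$, the variable $Y$ is standard Gaussian. Under $\tP$, it exceeds a standard Gaussian by at least $m$ if the window is good and $S$ stays in $Q$. Thus
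\[
 \PP(\cA)+\tP(\cA^c)\le2e^{-m^2/8}+e^{-c_0h/4}+\eta,
\]
which gives \eqref{goal} for $h$ large. If $\sigma$ has no zero, then $m\ge c'_\eta h^{1/4}$, so $h$ can be chosen independently of $\eps$. This gives $\ell\le C\eps^{-4}$.

\subsection{Dimension two}

Here the same linear statistic has a shift of order $\eps$ on every scale, so many scales must be combined.

Partition $\Z^2$ into squares of side $\rho=\lceil\sqrt T\rceil$, indexed by $z\in\Z^2$. A \emph{cell} is a pair $\mathsf c=(n,z)$, made of a window and a square. Let $\pi(S)$ be the set of cells $(n,z)$ such that $S$ stays in the square $z$ throughout the window $n$. It contains at most one cell per window.

\begin{lemma}[A monotone test]\label{lem:test}
There is a universal $T_0$ such that, for $\eta\in(0,1)$ and $m\in(0,1]$, one can find an integer $N\le\exp(C_\eta/m^2)$ with the following property. Let $T\ge T_0$, and let $S$ start from a distribution supported in a square of side $\lceil\sqrt{NT}\rceil$. Let $\xi$ be a field of independent standard Gaussian variables, indexed by cells and independent of $S$. Then there is an increasing set $\mathcal U$, depending on finitely many cells of the first $N$ windows, such that
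\[
 \PP(\xi\in\mathcal U)+\PP\bigl(\xi+m\one_{\pi(S)}\notin\mathcal U\bigr)\le3\eta .
\]
\end{lemma}

\begin{proof}[Conclusion of the proof of Proposition~\ref{prop:key}]
Apply Lemma~\ref{lem:test} with $m=\eps\kappa c_0/8$. Let $h$ be the least integer with $2h\ge T_0$ and $Ne^{-c_0h/4}\le\eta$, and set $\ell=NT$. For a cell $\mathsf c=(n,z)$, define
\[
 Y_{\mathsf c}=\frac1{\rho\sqrt T}\sum_{x\text{ in the square }z}\bigl(W_{nT}(x)-W_{(n-1)T}(x)\bigr),
\]
and define $\xi_{\mathsf c}$ in the same way from $\widetilde W$. Under $\PP$, the $Y_{\mathsf c}$ are independent standard Gaussian variables. Under $\tP$ the same is true of the $\xi_{\mathsf c}$, and they are independent of $S$. If all $N$ windows are good, then \eqref{W} and $\rho\le2\sqrt T$ give
\[
 Y\ge\xi+m\one_{\pi(S)}\qquad\text{in every cell of these windows.}
\]
Since $\mathcal U$ is increasing, the event $\cA=\{Y\in\mathcal U\}$ satisfies \eqref{goal}. If $\sigma$ has no zero, each of $N$, $h$ and $\tau$ is at most $e^{C/\eps^2}$, which proves \eqref{ell}.
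\end{proof}

\subsection{Proof of Lemma~\ref{lem:test}}

We first use a polynomial test of the type in \cite{BL17}; related statistics appear in path detection \cite{CZ18}. We make the test monotone at the end.

\subsubsection*{The statistic}
Choose a set $\mathsf B$ of at most $C_\eta N^2$ cells in the first $N$ windows that contains all cells visited by $S$ in these windows with probability at least $1-\eta$. For integers $s_1,k\ge2$, to be fixed below, set
\[
 K(s,z)=\frac1s\,\one_{\{2\le s\le s_1,\ |z|_\infty\le\sqrt s\}},\qquad R=\sum_{s=2}^{s_1}\frac1s,
\]
\[
 X(y)=\sum_{\mathsf c_1,\dots,\mathsf c_k\in\mathsf B}\ \prod_{i=1}^{k-1}K(\mathsf c_{i+1}-\mathsf c_i)\prod_{i=1}^ky_{\mathsf c_i}.
\]
Write $\pi=\pi(S)\cap\mathsf B$. For either choice of sign,
\begin{equation}\label{kernel}
 \sum_{\mathsf c}K(\mathsf c)^2\le9R,\qquad
 \sum_{\mathsf c'\in\pi}K(\pm(\mathsf c-\mathsf c'))\le R,\qquad
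 \sum_{\mathsf c}\Bigl(\sum_{\mathsf c'\in\pi}K(\pm(\mathsf c-\mathsf c'))\Bigr)^2\le36Ns_1 .
\end{equation}
The first bound follows from $(2\sqrt s+1)^2\le9s$. The second holds because $\pi$ has at most one cell per window. For the third, the terms with time lag $s$ have $\ell^2$ norm at most $3\sqrt{N/s}$, and we sum over $s$.

Times increase strictly along a chain, so distinct chains give orthogonal monomials. Hence
\begin{equation}\label{null}
 \EE[X(\xi)^2]\le C_\eta N^2(9R)^{k-1}.
\end{equation}

\subsubsection*{The mean along the path}
There is a universal $b\in(0,1]$ with the following property, for $T\ge T_0$ and every integer $s\ge2$. A walk started in the square $z$ stays, during $[(s-1)T,sT]$, in a single square $z'$ with $|z'-z|_\infty\le\sqrt s$, with probability at least $b$. Indeed, the central parts of these squares contain at least $csT$ sites. By the local limit theorem, each has probability at least $c/(sT)$ at time $(s-1)T$. From such a site, the walk stays in its square for time $T$ with probability at least $c$.

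Assume that $N$ is even and $N\ge2ks_1$. For $2\le n\le N/2+1$, let $F_n$ be the sum of $\prod_iK(\mathsf c_{i+1}-\mathsf c_i)$ over the chains in $\pi(S)$ whose first cell lies in window $n$. Then $0\le F_n\le R^{k-1}$. By the Markov property, the mean of $F_n$ given the walk up to time $(n-2)T$ is at least $b^kR^{k-1}$.

The variable $F_n$ is determined by the walk up to time $(n+ks_1-2)T$. After subtracting their conditional means, $F_n$ and $F_{n'}$ are therefore orthogonal for $|n-n'|\ge ks_1$. Chebyshev's inequality gives
\begin{equation}\label{mean}
 \bP\Bigl(\sum_nF_n<\frac N4\,b^kR^{k-1}\Bigr)\le\frac{16ks_1}{b^{2k}N}.
\end{equation}
Set $\theta=\frac N8(bm)^kR^{k-1}$. If $S$ stays in $\mathsf B$ and the event in \eqref{mean} does not occur, the mean of $X(\xi+m\one_\pi)$ given $S$ is at least $2\theta$.

\subsubsection*{The variance along the path}
Fix $S$ and expand $X(\xi+m\one_\pi)=\sum_{I\subset\{1,\dots,k\}}X_I$. In $X_I$, the positions in $I$ carry $\xi$ and the others carry $m\one_\pi$. Thus $X_\emptyset$ is the mean and $X_{\{1,\dots,k\}}=X(\xi)$.

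For any other $I$, choose $i$ such that exactly one of $i,i+1$ belongs to $I$. The second moment of $X_I$ is a sum over pairs of chains that agree at the positions in $I$ and lie in $\pi$ at the other positions. Sum out the positions one at a time from both ends, until only $i$ and $i+1$ remain. By \eqref{kernel}, a position in $I$ costs at most $9R$, using Cauchy--Schwarz, and any other position costs at most $m^2R^2$. The two remaining positions contribute at most $36m^2Ns_1$. If $m^2R\ge9$, we obtain
\[
 \EE[X_I^2]\le36m^2Ns_1(mR)^{2k-4}.
\]
Since $mR\ge1$ in that case,
\begin{equation}\label{mixed}
 \frac1\theta\sum_{0<|I|<k}\|X_I\|_{L^2}\le48\Bigl(\frac2b\Bigr)^k\sqrt{\frac{s_1}N}.
\end{equation}

\subsubsection*{Choice of the parameters}
Take $s_1=\lceil\exp(20/(bm)^2)\rceil$, so that $R\ge18/(bm)^2$. By \eqref{null},
\[
 \theta^{-2}\,\EE[X(\xi)^2]\le C_\eta\,m^{-2}\,2^{-k},
\]
which is at most $\eta/4$ for some $k\le C_\eta+2\log_2(1/m)$. Next take $N$ to be a large enough even multiple of $(2/b)^{2k}s_1$, up to rounding, so that the right side of \eqref{mean} is at most $\eta/2$ and that of \eqref{mixed} is at most $\sqrt\eta/2$. Then $N\le\exp(C_\eta/m^2)$.

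By Chebyshev's inequality, the test $\{X\ge\theta\}$ errs with probability at most $\eta/4$ on $\xi$. On $\xi+m\one_\pi$, it errs with probability at most $\eta+\eta/2+\eta$. The sum is at most $3\eta$.

\subsubsection*{Monotonicity}
The likelihood ratio of $\xi+m\one_\pi$ with respect to $\xi$, on $\R^{\mathsf B}$, is
\[
 L(y)=\bE\Bigl[\prod_{\mathsf c\in\pi}e^{my_{\mathsf c}-m^2/2}\Bigr].
\]
It is non-decreasing in each coordinate, so $\mathcal U=\{L>1\}$ is increasing. By the Neyman--Pearson lemma, $\mathcal U$ minimizes the sum of the two errors. It therefore does at least as well as $\{X\ge\theta\}$.\qed

\section{The coarse-graining estimate}\label{sec:coarse}

We prove Proposition~\ref{prop:coarse} by the standard argument; see \cite{Lac10,BCT25,BTZ26}. Partition $\Z^d$ into cubes $Q_z$ of side $\lceil\sqrt\ell\rceil$, and set
\[
 \Phi(\psi)\coloneqq\sum_z\Bigl(\sum_{x\in Q_z}\psi(x)\Bigr)^{1/2},\qquad\text{so that}\quad\|\psi\|_1^{1/2}\le\Phi(\psi)\le\sum_x\psi(x)^{1/2}.
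\]
By a Chernoff bound with parameter $1/\lceil\sqrt\ell\rceil$, a walk started in $Q_z$ is in $Q_{z'}$ at time $\ell$ with probability at most $e^{2-|z-z'|_\infty}$. Choose $\eta$ so that
\[
 \sum_{z\in\Z^d}\min\bigl(\eta,e^{1-|z|_\infty/2}\bigr)\le e^{-1}.
\]

Write $\psi_s=\sum_zw_zf_z$, where $f_z$ is a probability distribution on $Q_z$. Let $Z_{z,z'}$ be the mass in $Q_{z'}$ at time $s+\ell$ of the solution started from $f_z$ at time $s$. By \eqref{block} and Jensen's inequality,
\[
 \EE\bigl[Z_{z,z'}^{1/2}\bigm|\cF_s\bigr]\le\min\bigl(\eta,e^{1-|z-z'|_\infty/2}\bigr).
\]
Linearity of the evolution and subadditivity of the square root give
\[
 \EE[\Phi(\psi_{s+\ell})\mid\cF_s]\le\sum_{z,z'}w_z^{1/2}\,\EE\bigl[Z_{z,z'}^{1/2}\bigm|\cF_s\bigr]\le e^{-1}\Phi(\psi_s).
\]
Iterate this $\lfloor t/\ell\rfloor$ times. On the remaining interval, use that $\|\psi\|_1^{1/2}$ is a supermartingale.\qed

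\section{Second moment estimates}\label{sec:second}

In the first two subsections, $d$ and the coefficient $a$ are arbitrary, and $\psi_0\ge0$ is non-zero and finitely supported. We write $M_t=\|\psi_t\|_1$. By \eqref{FK}, $M_t$ is positive and has moments of all orders, which justifies the use of It\^o's formula on the sums below.

\subsection{Proof of Lemma~\ref{lem:sup}}

The martingale $M$ converges, so its bracket $\langle M\rangle_\infty=\eps^2\int_0^\infty\sum_xa^2\psi^2\dd t$ is finite almost surely. Let $\mathcal D_t=-\sum_x\psi_t\Delta\psi_t\ge0$. Then
\[
 \|\psi_t\|_2^2+2\int_0^t\mathcal D_r\dd r=\|\psi_0\|_2^2+\langle M\rangle_t+N_t,
\]
where $N$ is a martingale with $\mathrm d\langle N\rangle\le4M^2\dd\langle M\rangle$. The right side converges almost surely. Hence $\int_0^\infty\mathcal D_r\dd r<\infty$, and $\|\psi_t\|_2$ converges. By Nash's inequality $\|\psi_t\|_2^{2+4/d}\le C\mathcal D_tM_t^{4/d}$, the limit is zero.\qed

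\subsection{End of the proof of Theorem~\ref{thm:rate}}

Here $v-u=\psi$, with the coefficient of \eqref{diff}. We use a smoothed replica overlap, as in \cite{CH06}. Put $\mu=\psi/M$, $\alpha=\eps a$ and
\[
 I=\sum_x\mu^2,\qquad J=\sum_x\alpha^2\mu^2\le\eps^2A^2I,\qquad H_t=\int_0^tJ_r\dd r .
\]
Then $\log M_t=\log M_0+N'_t-H_t/2$, where $N'$ is a martingale with bracket $H$.

For $\lambda\ge0$, let $g=\int_0^\infty e^{-\lambda r}p_{2r}\dd r$, so that $2\Delta g=\lambda g-\one_{\{0\}}$ and $0\le g\le g(0)$. We choose $\lambda$ so that
\begin{equation}\label{lambda}
 8\eps^2A^2g(0)\le1 .
\end{equation}
For $d=1$ we have $g(0)\le C\lambda^{-1/2}$, and we can take $\lambda=C\eps^4$. For $d=2$ we have $g(0)\le C\log(1+1/\lambda)$, and we can take $\lambda=Ce^{-c/\eps^2}$. For $d\ge3$ and $\eps$ small, we can take $\lambda=0$.

Let $\Xi=\sum_x\mu\,(g*\mu)\in[0,g(0)]$. It\^o's formula gives
\[
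 \mathrm d\Xi=\Bigl(\lambda\Xi-I+g(0)J+3\Xi J-4\sum_x\alpha^2\mu^2\,(g*\mu)\Bigr)\dd t+2\sum_x(g*\mu-\Xi)\,\alpha\mu\dd B .
\]
By \eqref{lambda}, $I\ge8g(0)J$, so the drift is at most $g(0)(\lambda-4J)$. It follows that
\[
 4H_t\le1+\lambda t+N''_t,
\]
where $N''$ is a martingale with $\langle N''\rangle\le4H$.

Both $N'$ and $N''$ converge on $\{H_\infty<\infty\}$, and both are $o(H_t)$ on its complement. Hence $\limsup H_t/t\le\lambda/4$ and $\overline\gamma\le\lambda/8$, which completes (i). If $\lambda=0$, then $H_\infty<\infty$ and $\log M_t$ converges, which is (ii).\qed

\subsection{Proof of Theorem~\ref{thm:global}}

Here constants may depend on $\eps$. Choose an integer $K\ge\sup|v_0-u_0|$, and interpolate linearly from $u_0-K$ to $v_0$ in $2K$ steps. By the triangle inequality, it is enough to treat $0\le D_0\le1$. Positivity of \eqref{FK}, applied to $v-u$ and to $u+1-v$, then gives $0\le D\le1$ at all times.

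Set $e(t,x)=\eps^2\EE[(\sigma(v_t(x))-\sigma(u_t(x)))^2]$. For $L\le t$, write $\overline D_L(t,x)=(p_L*D_{t-L})(x)=\EE[D_t(x)\mid\cF_{t-L}]$. By It\^o's isometry,
\begin{equation}\label{V}
 V_L(t,x)\coloneqq\EE\bigl[(D_t(x)-\overline D_L(t,x))^2\bigr]=\int_{t-L}^t\sum_yp_{t-s}(x-y)^2e(s,y)\dd s\le1 .
\end{equation}
We call a random variable \emph{$\eta$-undecided} if it lies in $[\eta,1-\eta]$ with probability at least $\eta$. We show that an undecided $D_t(x)$ would force the bound in \eqref{V} to fail for large $t$.

\begin{lemma}\label{lem:cost}
For every $\eta>0$ there is $c>0$ such that, if $\tau\le L\le t$ and $\overline D_L(t,x)$ is $\eta$-undecided, then $e(t,x)+V_L(t,x)\ge c$.
\end{lemma}

\begin{proof}
Write $\overline D=\overline D_\tau(t,x)$ and $V=V_L(t,x)$. By orthogonality of martingale increments, $\overline D$ is within $\sqrt V$ in $L^2$ of both $D_t(x)$ and $\overline D_L(t,x)$. We may assume that $V$ is small enough for $\overline D$ to be $\eta/2$-undecided.

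Since the minimal period is $1$, there is $c_1>0$ such that $\max_r|\sigma(r+\delta)-\sigma(r)|\ge c_1$ for all $\delta\in[\eta/2,1-\eta/2]$. Let $z$ be the least maximizer in $[0,1]$ for $\delta=\overline D$; it is $\cF_{t-\tau}$-measurable. By Lemma~\ref{lem:land}, $u_t(x)$ is within $c_1/(4A)$ of $z+\Z$ with conditional probability bounded below. Therefore
\[
 \bigl\|\sigma(u_t(x)+\overline D)-\sigma(u_t(x))\bigr\|_{L^2}\ge c_2>0,
\]
and so $\sqrt{e(t,x)}/\eps\ge c_2-A\sqrt V$.
\end{proof}

Suppose that $D_t(x)$ is $\eta$-undecided, with $\eta\le1/2$. Let $L_0\le L\le t/3$, where $L_0\ge\tau$ is large and depends only on $\eta$ and $\eps$. Jensen's inequality for $r(1-r)$ shows that $\overline D_{3L}(t,x)$ is $\eta^2/4$-undecided.

Let $Q$ and $Q'$ be the sup-norm balls around $x$ of radii $\sqrt L$ and $3\sqrt L$. Take $x'\in Q$ and $t'\in[t-2L,t-L]$, and set $L'=t'-t+3L\in[L,2L]$. Outside a ball of radius $C_\eta\sqrt L$, the kernel $p_{3L}(x-\cdot)$ has mass at most $\eta^2/8$. On this ball it is at most $C'_\eta\,p_{L'}(x'-\cdot)$, by the local limit theorem. Applying this to $D_{t-3L}$ and to $1-D_{t-3L}$, we find that $\overline D_{L'}(t',x')$ is $\eta'$-undecided for some $\eta'=\eta'(\eta)>0$. Summing Lemma~\ref{lem:cost} over $x'$ and integrating over $t'$ gives
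\begin{equation}\label{sum}
 cL^{1+d/2}\le\int_{t-2L}^{t-L}\sum_{x'\in Q}\Bigl(e(t',x')+\int_{t-3L}^{t'}\sum_yp_{t'-s}(x'-y)^2e(s,y)\dd s\Bigr)\dd t' .
\end{equation}

We compare the right side with \eqref{V}. For $0\le r\le2L$, $x'\in Q$ and every $y$,
\begin{equation}\label{unimodal}
 p_r(x'-y)\le C(1+r)^{-d/2}\,\bP(y+S_r\in Q'),
\end{equation}
where $S$ starts from $0$. The coordinates of $S$ are independent, so it suffices to check this in one dimension. If $|x'-y|\le\sqrt r$, the probability on the right is bounded below. Otherwise, the first $\lfloor\sqrt r\rfloor+1$ sites on the way from $x'$ to $y$ lie in $Q'$. By unimodality, each is at least as likely as $x'$.

With $r=t'-s$, the Chapman--Kolmogorov identity and the local limit theorem give
\[
 p_{t-s}(x-y)\ge cL^{-d/2}\,\bP(y+S_r\in Q').
\]
Together with \eqref{unimodal}, this yields
\[
 \sum_{x'\in Q}p_r(x'-y)^2\le C\,p_{2r}(0)\,L^d\,p_{t-s}(x-y)^2 .
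\]
Likewise, $\one_Q(y)\le CL^dp_{t-t'}(x-y)^2$. The right side of \eqref{sum} is thus at most
\[
 CL^d\bigl(1+G(2L)\bigr)\bigl(V_{3L}(t,x)-V_L(t,x)\bigr).
\]
For $d\le2$, we conclude that
\[
 V_{3L}(t,x)-V_L(t,x)\ge\frac{c\,L^{1-d/2}}{1+G(2L)}\ge\frac{c'}{\log L}.
\]
Summing over $L=3^j\in[L_0,t/3]$ contradicts \eqref{V} once $t$ exceeds a bound that does not depend on $x$. For all larger $t$, no $D_t(x)$ is $\eta$-undecided, and hence $\sup_x\EE[\dist(D_t(x),\Z)]\le2\eta$.\qed

\end{document}
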